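\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathfrak C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\lambda}
\newcommand{\PG}{{\rm PG}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}

\title{Line-transitive point-imprimitive linear spaces with line size
at most 12: an elementary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Praeger and Zhou proved that a line-transitive point-imprimitive group of a
linear space with $v$ points and line size $k$, where $9\leq k\leq 12$ and
$\gcd(k,v)=1$, contains one of five line-regular groups. This is the main
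step in their classification for $k\leq 12$. We give a short proof of their
theorem which uses no computer, no list of primitive groups and no
consequence of the classification of finite simple groups.

\smallskip\noindent
{\bf Keywords}: linear space, line-transitive group, point-imprimitive group.

\noindent
{\bf AMS subject classification}: 05B05, 05B25, 20B25
\end{abstract}

\section{Introduction}

Let $\cS=(\cP,\cL)$ be a finite \emph{linear space}, so that any two of the
$v$ points in $\cP$ lie on a unique line in $\cL$. If a group $G$ of
automorphisms is transitive on $\cL$, then all lines have the same size $k$,
and we call $\cS$ \emph{non-trivial} when $2<k<v$. By a theorem of
Block~\cite{Block}, $G$ is then transitive on $\cP$. It is
\emph{point-imprimitive} if it preserves a partition of $\cP$ into at least
two classes of size at least two. Delandtsheer and Doyen~\cite{DD} showed
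that in this situation $v$ is bounded in terms of $k$. The spaces with
$k\leq 8$ were found by Camina and Mischke~\cite{CM}, and those with
$k/\gcd(k,v)\leq 8$ by Betten et al.~\cite{BDLNPZ}. Praeger and
Zhou~\cite{PZ} then reached the following classification, which was later
extended in \cite{GTZ,HGW}.

\begin{theorem}\label{thm:class}
The non-trivial finite linear spaces with line size $k\leq 12$ that have a
line-transitive point-imprimitive group of automorphisms are among the
following:
\begin{enumerate}
\item[(a)] the planes $\PG_2(4)$, $\PG_2(7)$, $\PG_2(9)$ and $\PG_2(11)$;
\item[(b)] the Mills and Colbourn--McCalla designs, with $(v,k)=(91,6)$;
\item[(c)] the $467$ designs of {\rm\cite{NNOPP}}, with $(v,k)=(729,8)$.
\end{enumerate}
\end{theorem}

The main result proved in \cite{PZ} is the next theorem, from which
Theorem~\ref{thm:class} follows by quoting other work (see
Remark~\ref{rem}). Our purpose is to give it a simpler proof.

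\begin{theorem}\label{thm:main}
Let $G$ be a line-transitive point-imprimitive group of automorphisms of a
non-trivial finite linear space with $v$ points and line size $k$, where
$9\leq k\leq 12$ and $\gcd(k,v)=1$. Then some subgroup $H$ of $G$ is regular
on lines, with $k,v,H$ as in Table~{\rm\ref{tab:H}}. In Lines $1$, $3$ and
$4$ a point stabiliser in $H$ has exactly one fixed point, and in Lines $2$
and $5$ it is trivial.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|ccc|}
\hline
\mbox{Line}&k&v&H\\
\hline
1&9&217&(Z_7\times Z_{31}):Z_3\\
2&10&91&Z_7\times Z_{13}\\
3&10&451&(Z_{11}\times Z_{41}):Z_5\\
4&11&1431&(Z_3^3\times Z_{53}):Z_{13}\\
5&12&133&Z_7\times Z_{19}\\
\hline
\end{array}
\]
\caption{The line-regular subgroups}\label{tab:H}
\end{table}

\begin{remark}\label{rem}
(a) Theorem~\ref{thm:class} is deduced exactly as in \cite{PZ}. The case
$k\leq 8$ is \cite{CM}. If $9\leq k\leq 12$ and $\gcd(k,v)>1$, then
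$k/\gcd(k,v)\leq 6$, and there is no example by \cite[Theorem~1.1]{BDLNPZ}.
Otherwise Theorem~\ref{thm:main} applies, and the five groups $H$ have been
searched exhaustively. Line~2 gives only $\PG_2(9)$ \cite{BCP} and Line~3
gives nothing \cite{Cresp}. By searches of Betten reported in
\cite[Remark~1.3]{PZ}, Line~5 gives only $\PG_2(11)$ and Lines~1 and~4 give
nothing. We do not reprove these results, which involve computation. None of
them is used for Theorem~\ref{thm:main}.

(b) The arXiv version of \cite{PZ} also lists Line~5 among those with a
unique fixed point. This is a misprint, since there $|H|=v$.
\end{remark}

The proof in \cite{PZ} starts by running four algorithms from \cite{BDLNPZ},
which draw on the library of primitive groups. It then analyses the $38$
cases returned, using Schur multipliers, theorems of Praeger and
Tuan~\cite{PT} and the computer-assisted results of \cite{BCP}. We take $G$
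to be a \emph{minimal} line-transitive group. The Frattini argument then
supplies abelian normal subgroups directly, so that insoluble groups need
not be identified. Once a point-regular abelian normal subgroup is found, one
equation for a central involution removes all but two of the cases with an
even number of lines. Besides Block's theorem, Sylow theory and the transfer,
we need only two classical theorems on permutation groups.

Several ideas are borrowed. The count in Section~3 is that of \cite{DD}.
Parts (a) and (b) of Lemma~\ref{lem:normal} go back to Camina and
Praeger~\cite{CP}, and the test for $2$-transitivity in Lemma~\ref{lem:top}
is a case of the $t_{\max}$ test of \cite{BDLNPZ}. Manning's bounds were
applied to linear spaces in \cite{GTZ}, and the values $v=1225$ and $4225$
were already excluded in \cite{OPP}. Translating a block so that it sums to
zero is a standard device for difference sets, and counts related to
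Lemma~\ref{lem:centred}(b) occur in \cite{PT}. From \cite{PZ} we take the
plan of looking for a second normal subgroup in the centraliser of the
first, and the final use of an element of order divisible by~$4$.

Section~2 contains the general lemmas, Section~3 lists the parameters, and
Section~4 proves Theorem~\ref{thm:main}.

\section{Preliminary Results}

\subsection{Notation and hypotheses}

A line-transitive subgroup of a point-imprimitive group is again
point-transitive and point-imprimitive. So it suffices to prove
Theorem~\ref{thm:main} under the following assumptions, which hold from now
on.

\medskip\noindent
{\sc Hypotheses.} {\it (a) $\cS=(\cP,\cL)$ is a non-trivial linear space
with $v$ points and $b$ lines of size $k$, where $9\leq k\leq 12$ and
$\gcd(k,v)=1$.

(b) $G$ is a line-transitive group of automorphisms of $\cS$, and no proper
subgroup of $G$ is line-transitive.

(c) $\cC$ is a $G$-invariant partition of $\cP$ into $d>1$ classes of size
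$c>1$.}

\medskip
Everything proved about $\cC$ applies to any partition as in (c). We write
$K$ for the kernel of $G$ on $\cC$, and $X^\cC$ for the group induced on
$\cC$ by a subgroup $X$. We call $\cC$ \emph{minimal} if its only proper
$G$-invariant refinement is the partition into single points. An
\emph{inner pair} is an unordered pair of points in the same class. Every
line contains the same number $x\geq 1$ of inner pairs.

Each point is on $r=(v-1)/(k-1)$ lines, and $bk=vr$. Hence $m:=r/k$ is an
integer, and
\begin{equation}\label{eq:m}
b=mv,\qquad v=1+mk(k-1).
\end{equation}
In particular $v$, $c$ and $d$ are odd.

\subsection{Some lemmas}

We first state the two classical theorems.

\begin{lemma}\label{lem:classical}
Let $X$ be a primitive permutation group of degree $n$.
\begin{enumerate}
\item[(a)] {\rm(Burnside; see \cite[Theorem~11.7]{W}.)} If $n$ is prime,
then $X$ is $2$-transitive or has a normal subgroup of order $n$.
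\item[(b)] {\rm(Jordan and Manning \cite{Manning}; see
\cite[Theorem~13.10]{W}.)} If $X$ contains an element of prime order
$p\geq 7$ with $q\leq 4$ cycles of length $p$ and at least $q+2$ fixed
points, then $X\geq A_n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:normal}
Let $N$ be a normal subgroup of $G$ whose orbits on $\cP$ are the classes of
$\cC$.
\begin{enumerate}
\item[(a)] Every $N$-orbit on lines has length $c$.
\item[(b)] If $N$ is abelian, then $|N|=c$.
\item[(c)] If $c$ is a prime power and $\cC$ is minimal, then $N$ contains
an elementary abelian normal subgroup of $G$ of order $c$, which is regular
on every class.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $N$-orbits on lines have a common length $\ell$. Given an
$N$-invariant set of pairs of points, all lines in one $N$-orbit contain
equally many of these pairs, so $\ell$ divides the size of the set. Apply
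this to the pairs inside one class and to the pairs joining two given
classes. We find that $\ell$ divides $c^2-2\binom c2=c$. On the other hand,
all points of a class lie on equally many lines of a given $N$-orbit, so $c$
divides $\ell k$. As $\gcd(c,k)=1$, we have $\ell=c$.

(b) Let $\alpha$ be a point of a line $\la$, and let $C$ be its class. If
$\la\cap C=\{\alpha\}$, then $N_\la\leq N_\alpha$. Otherwise
$N_\alpha\leq N_\la$, because $N_\alpha$ fixes $C$ pointwise. Both subgroups
have index $c$, so $N_\alpha=N_\la$. Since any two points are collinear, all
point stabilisers in $N$ coincide, and so they are trivial.

(c) Let $c$ be a power of the prime $p$, and let $P$ be a Sylow $p$-subgroup
of $N$. Then $P$ is transitive on every $N$-orbit of length $c$, so $P$ and
$N$ have the same orbits on lines. The Frattini argument gives
$G=N\,N_G(P)$. Hence $N_G(P)$ is line-transitive, and therefore equals $G$.
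So the elements of order dividing $p$ in $Z(P)$ form a non-trivial
elementary abelian normal subgroup of $G$. Its orbits are the classes, as
$\cC$ is minimal, and its order is $c$ by (b).
\end{proof}

\begin{lemma}\label{lem:parity}
If $x=1$ and $k$ is odd, then $b$ is odd.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $2$-subgroup of the stabiliser of a line $\la$. Then $Q$
fixes the class $C$ containing the inner pair of $\la$. Both $|C|$ and
$|\la\setminus C|=k-2$ are odd, so $Q$ fixes at least two points. If $b$ is
even, then $Q$ has index $2$ in some subgroup $R$ of $G$. Now $R$ induces a
group of order at most $2$ on the fixed points of $Q$, so it preserves a
pair of them. Thus $R$ fixes a line, contrary to the choice of $Q$.
\end{proof}

Suppose that $G$ has an abelian normal subgroup $M$ which is regular on
points. We identify $\cP$ with $M$, written additively, so that $G=M:G_0$
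with $G_0\leq\Aut(M)$. Call a line \emph{centred} if its points sum to $0$.

\begin{lemma}\label{lem:centred}
With $M$ as above, the following hold.
\begin{enumerate}
\item[(a)] $M$ is semiregular on lines, there are $m$ centred lines, and
$G_0$ is transitive on them. If $m$ is a power of a prime $p$, then $G_0$ is
a $p$-group, and if $m=1$, then $G_0=1$.
\item[(b)] Let $t$ be a central involution of $G_0$, and let $F\leq M$ be
its set of fixed points. Then $t$ fixes every centred line, and all lines
fixed by $t$ meet $F$ in the same number $h\geq 2$ of points. Moreover
\begin{equation}\label{eq:h}
|F|=k+h-1=1+mh(h-1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translation by $a$ adds $ka$ to the sum of a line, and $\gcd(k,v)=1$.
So $M$ is semiregular on lines, and each of its $m$ orbits contains exactly
one centred line. Hence, for $X\leq G_0$, the group $MX$ is line-transitive
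if and only if $X$ is transitive on the centred lines. Thus $G_0$ is
transitive on them and no proper subgroup is. If $m$ is a power of $p$, then
a Sylow $p$-subgroup of $G_0$ is transitive, and if $m=1$, then the trivial
subgroup is.

(b) A point $\alpha\notin F$ lies on exactly one line fixed by $t$, namely
the line through $\alpha$ and $\alpha^t$. If $\la$ is centred, then $t$
fixes $\la+a$ if and only if $t$ fixes both $\la$ and $a$. So $t$ fixes some
centred line and, being central, it fixes them all. Put $f=|F|$. The fixed
lines are then the $mf$ translates of the centred lines by elements of $F$.
Since $F$ is a $G_0$-invariant subgroup, they all meet $F$ in the same
number $h<k$ of points. Counting the points outside $F$ and the ordered
pairs of points in $F$ gives
\[
v-f=mf(k-h),\qquad f-1=mh(h-1).
\]
Add these and use \eqref{eq:m} to get $k(k-1)=f(k-h)+h(h-1)$. Dividing by
$k-h$ yields $f=k+h-1$. In particular $f>1$, so $h\geq 2$.
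\end{proof}

\section{Finding the parameters}

Counting inner pairs gives $bx=v(c-1)/2$, so $c=2mx+1$. Since
$cd=v\equiv 1\pmod{2m}$, also $d=2my+1$ for some $y\geq 1$. Then
\eqref{eq:m} becomes
\[
\binom k2=x+y+2mxy=x+cy .
\]
Suppose that $c\leq d$. Then $x\leq y$ and $2x(x+1)\leq 66$, so $x\leq 5$.
Moreover $c>1$ is a divisor of $\binom k2-x$ with $c\equiv 1\pmod{2x}$ and
with cofactor at least $x$. For $x=1$ we take the odd divisors of
$35,44,54,65$. For $x=2$ we find only $(k,c)=(9,17)$, for $x=3$ only
$(10,7)$, $(11,13)$ and $(12,7)$, and for $x=4,5$ nothing. The result is
Table~\ref{tab:par}. By symmetry, the solutions with $c>d$ arise by
interchanging $(c,x)$ and $(d,y)$.

\begin{table}[ht]
\[
\begin{array}{|c|clccc|}
\hline
\mbox{Row}&k&v=c\cdot d&x&y&m\\
\hline
1&9&145=5\cdot 29&1&7&2\\
2&9&217=7\cdot 31&1&5&3\\
3&11&111=3\cdot 37&1&18&1\\
4&11&1431=27\cdot 53&1&2&13\\
5&12&265=5\cdot 53&1&13&2\\
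6&9&289=17\cdot 17&2&2&4\\
\hline
7&10&91=7\cdot 13&3&6&1\\
8&10&451=11\cdot 41&1&4&5\\
9&11&221=13\cdot 17&3&4&2\\
10&12&133=7\cdot 19&3&9&1\\
11&12&793=13\cdot 61&1&5&6\\
12&9&1225=35\cdot 35&1&1&17\\
13&12&4225=65\cdot 65&1&1&32\\
\hline
14&11&441=9\cdot 49&1&6&4\\
\hline
\end{array}
\]
\caption{The parameters with $c\leq d$}\label{tab:par}
\end{table}

Each value of $v$ occurs once, so every non-trivial $G$-invariant partition
has classes of size $c$ or $d$. Neither number is a proper divisor of the
other. Hence \emph{$\cC$ is minimal and $G^\cC$ is primitive}. Also
\begin{equation}\label{eq:out}
(c,d)\neq(9,49),\ (37,3).
\end{equation}
The first pair contradicts Lemma~\ref{lem:parity}. For the second, $k=11$
and $x=18$, so the squares of the sizes in which a line meets the three
classes would sum to $k+2x=47$. This is impossible modulo $8$.

\section{Detailed Analysis}

We begin with the group induced on the classes.

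\begin{lemma}\label{lem:top}
The numbers $c$ and $d$ are prime powers, and one of the following holds:
\begin{enumerate}
\item[(A)] $c$ does not divide $|G^\cC|$;
\item[(B)] $c\leq d$, $d$ is prime, and $G^\cC$ has a normal subgroup of
order $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only Rows 12 and 13 have a factor which is not a prime power. If $c>d$, then
$c$ is prime or $(c,d)=(49,9)$, so $c\nmid d!$ and (A) holds. Assume that
$c\leq d$. By \eqref{eq:out} we are in one of Rows 1--13.

{\sc Rows 1--6.} Here $d$ is prime. By Lemma~\ref{lem:classical}(a), (B)
holds unless $G^\cC$ is $2$-transitive, so suppose that it is. Then $d(d-1)$
divides the number of triples $(\la,C,C')$ in which $\la$ is a line and
$C,C'$ are distinct classes with $|\la\cap C|=2$ and $|\la\cap C'|=x$. In
Rows 1--5 this number is $b(k-2)$, which forces $2y\mid c(k-2)$. But
$c(k-2)$ is odd in Rows 1--4, and $26\nmid 50$ in Row 5. In Row 6 the number
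is $2b=8\cdot 17^2$, which is not divisible by $16$. So (B) holds.

{\sc Rows 7--13.} Let $p$ be the largest prime dividing $c$. We claim that
every $p$-element of $G$ which fixes a class lies in $K$. If not, $G^\cC$
contains an element of order $p$ with $q$ cycles of length $p$ and
$d-pq\geq 1$ fixed classes. The largest possible $q$ is shown below.
\[
\begin{array}{|c|ccccccc|}
\hline
\mbox{Row}&7&8&9&10&11&12&13\\
\hline
p&7&11&13&7&13&7&13\\
q&1&3&1&2&4&4&4\\
d-pq&6&8&4&5&9&7&13\\
\hline
\end{array}
\]
Thus $G^\cC\geq A_d$ by Lemma~\ref{lem:classical}(b). A line meets $s$
classes, where $4\leq k-x\leq s\leq k-1\leq d-4$. Every set of $s$ classes
now arises from some line, so $mv=b\geq\binom ds\geq\binom d4$. This is
false in all seven rows, and the claim follows.

In Rows 7--11 we have $c=p\nmid d$. So every $p$-element fixes a class, and
(A) holds.

In Rows 12 and 13 the stabiliser of a class contains an element of order
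$p$. Hence $K\neq 1$, and the $K$-orbits are the classes. A line $\la$ has
$k-2$ points $\alpha$ which are the only point of $\la$ in their class. For
each of them $K_\la\leq K_\alpha$, and equality holds by
Lemma~\ref{lem:normal}(a). So the $G$-invariant equivalence relation
``$K_\alpha=K_\beta$'' has $k-2\geq 3$ collinear points in one class. Every
non-trivial $G$-invariant partition in these rows has $x=1$, so the relation
has a single class. Therefore $K_\alpha=1$ and $|K|=c=5p$. The Sylow
$p$-subgroup of $K$ is then normal in $G$ and has orbits of length $p$,
contrary to Table~\ref{tab:par}. So these two rows do not occur.
\end{proof}

\begin{lemma}\label{lem:M}
The group $G$ has an abelian normal subgroup $M$ which is regular on points.
If $v\neq 289$, then $M$ is the direct product of elementary abelian groups
of orders $c$ and $d$. Moreover $v\neq 111,441$.
\end{lemma}

\begin{proof}
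If $K=1$, then $c$ divides $|G^\cC|$, so (B) holds and $G$ has a normal
subgroup of order $d$. Its orbits form a partition with non-trivial kernel.
Replacing $\cC$ by this partition, we may assume that $K\neq 1$.

By Lemma~\ref{lem:normal}(c), $K$ contains an elementary abelian normal
subgroup $A$ of $G$ which has order $c$ and is regular on each class. Put
$Y=C_G(A)$. A regular abelian group is its own centraliser in the symmetric
group, so $Y\cap K$ induces an abelian group on each class. Thus $Y\cap K$
is abelian, and $Y\cap K=A$ by Lemma~\ref{lem:normal}(b).

Suppose that $Y=A$. Then $G/A\leq\Aut(A)$, so $d$ divides $|\Aut(A)|$. If
$c$ is prime, then $d\mid c-1$, which happens only for $(c,d)=(37,3)$. If
$c=27$, then $d=53$ does not divide $|\GL(3,3)|=2^5\cdot3^3\cdot13$. In view
of \eqref{eq:out}, this leaves $(c,d)=(49,9)$. A primitive group of degree
$9$ has trivial centre, so the scalars in $G/A\leq\GL(2,7)$ act trivially on
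$\cC$. Then $9$ divides $|\PGL(2,7)|=336$, which is false. Hence $Y\neq A$,
and the normal subgroup $Y^\cC\cong Y/A$ of $G^\cC$ is transitive.

In case (B), $Y^\cC$ contains the normal subgroup of order $d$ of $G^\cC$,
since that is the only Sylow $d$-subgroup. Its preimage $M$ in $Y$ is normal
in $G$ and transitive on points. As $A$ is central in $M$ and $M/A$ is
cyclic, $M$ is abelian, and hence regular.

In case (A) we have $c\neq d$, so $\gcd(c,d)=1$. Let $C$ be the class of a
point $\alpha$. The subgroup $Y_C=A\times Y_\alpha$ has index $d$ in $Y$.
The transfer $Y\to Y_C/Y_\alpha\cong A$ restricts to $a\mapsto a^d$ on the
central subgroup $A$, so its kernel meets $A$ trivially. This kernel
contains the subgroup $T$ generated by all elements of $Y$ of order prime to
$c$. Now $T$ is normal in $G$, and $T\neq 1$ because $d$ divides $|Y|$. Also
$T\cap K=T\cap A=1$. So $T$ is transitive on $\cC$, but by (A) it is not
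transitive on points. Its orbits therefore have length $d$. Applied to these
orbits, Lemma~\ref{lem:normal}(c) gives an elementary abelian normal
subgroup $B$ of $G$ of order $d$. The group $M=A\times B$ has order $v$ and
its orbit lengths are divisible by both $c$ and $d$, so it is regular.

In both cases $M$ has the stated structure. If $v$ were $111$ or $441$, the
orbits of the subgroup of $M$ of order $37$ or $9$ would contradict
\eqref{eq:out}.
\end{proof}

From now on $G=M:G_0$, as in Lemma~\ref{lem:centred}.

\begin{lemma}\label{lem:odd}
The number $m$ is odd.
\end{lemma}

\begin{proof}
Suppose that $m$ is even. If $m$ is $2$ or $4$, then $G_0$ is a $2$-group.
Otherwise $m=6$ and $M=Z_{793}$, so $G_0$ is abelian. In either case $G_0$
has a central involution $t$, and $mh(h-1)=k+h-2$ by \eqref{eq:h}. If
$h\geq 4$, the left side is at least $6h$, which is too large. Hence
\[
(h,k,m,v)=(2,12,6,793)\quad\mbox{or}\quad(3,11,2,221),
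\]
and $|F|=13$. In both cases $M$ is cyclic and $G_0$ is abelian. So every
involution of $G_0$ is central and, by the same calculation, fixes exactly
the subgroup $F$ of order $13$. It must invert the other prime factor of
$M$, and therefore $t$ is the only involution of $G_0$.

Since $m$ is even, the Sylow $2$-subgroup of $G_0$ moves some centred line.
That line has at least two points in $F$, so the Sylow subgroup acts
non-trivially on $F$. As $\Aut(F)$ is cyclic, some $2$-element $u\in G_0$
acts on $F$ as $-1$. Then $u\neq t$, so the order of $u$ is divisible by
$4$, and every non-trivial subgroup of $\langle u\rangle$ contains $t$.

Take $0\neq a\in F$, and let $\la$ be the line through $a$ and $-a$. It is
fixed by $u$ and by $t$, so $|\la\cap F|=h$. If $h=3$, then
$\la\cap F=\{-a,0,a\}$. Then $\la$ and $\la+a$ share two points and are
equal, although $M$ is semiregular on lines. If $h=2$, then
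$\langle u\rangle$ is semiregular on the $10$ points of $\la\setminus F$,
although $4\nmid 10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:top}--\ref{lem:odd} and Table~\ref{tab:par}, $v$ is one
of $91$, $133$, $217$, $451$, $1431$, with $k$ and $M$ as in
Table~\ref{tab:H}. If $v$ is $91$ or $133$, then $m=1$, and $H=M$ is regular
on points and on lines.

In the other three cases $m$ is the prime $3$, $5$ or $13$, and $\Aut(M)$ is
\[
Z_6\times Z_{30},\qquad Z_{10}\times Z_{40}\qquad\mbox{or}\qquad
\GL(3,3)\times Z_{52},
\]
respectively. A Sylow $m$-subgroup of $\Aut(M)$ is thus $Z_m\times Z_m$. By
Lemma~\ref{lem:centred}(a), $G_0$ contains an element $g$ of order $m$ which
permutes the $m$ centred lines cyclically. So $H=M:\langle g\rangle$ is
line-transitive of order $mv=b$, and hence line-regular. Finally $g$ fixes
no point other than $0$, since otherwise it would fix a line.
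\end{proof}

\end{document}
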